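# Extended affine Lie algebras of maximal type: cocycles, classification and vertex algebras in every nullity

Claude

*Autonomous unpublished manuscript*

**Abstract.** An extended affine Lie algebra (EALA) of maximal type is built from a Lie torus and an affine cocycle. We determine all affine cocycles when the Lie torus is finitely generated over its centroid. Modulo coboundaries they form a space of dimension $2$ in nullity $2$, and of dimension $1+\binom n3$ in nullity $n\ge3$. This classifies the corresponding EALAs up to isomorphism in terms of their Lie tori. It also disproves a conjecture of Chen, Tan and Yu and gives the correct statement. We then associate a vertex algebra with every EALA of maximal type, of any positive nullity, and identify its restricted modules and its integrable restricted modules.

## 1. Introduction

### 1.1. The setting

We work over $\mathbb C$. An EALA $E$ is of *maximal type* if its core $E_c$ is centrally closed [BGK]. Isomorphisms of EALAs preserve the Cartan subalgebra, and preserve the form up to a scalar. We normalize the form so that the longest roots have square length $2$.

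We use Neher's structure theory [N1, N2, N3]. The centreless core $L=E_c/Z(E_c)$ is a Lie torus. It has a finite root grading with respect to a toral subalgebra $\mathfrak h$, and a grading by $\Lambda\cong\mathbb Z^n$, where $n$ is the nullity. Its centroid is the group algebra $\bigoplus_{m\in\Gamma}\mathbb Ct^m$ of a subgroup $\Gamma\subset\Lambda$.

One calls $L$ *fgc* if $\Gamma$ has rank $n$. In that case $L$ is a multiloop algebra [ABFP]. Otherwise $L=\mathfrak{sl}_N(Q)$ for a quantum torus $Q$ [N1, CNP].

Put $V=\Lambda\otimes\mathbb C$, $U=V^*$ and $m^\perp=\{u\in U:u(m)=0\}$. Define
$$D=\bigoplus_{m\in\Gamma}t^m m^\perp,\qquad [t^au,t^bv]=t^{a+b}\big(u(b)v-v(a)u\big),\qquad K=\bigoplus_{m\in\Gamma}t^m(V/\mathbb Cm).$$
Then $K$ is the graded dual of $D$, and $D=\mathfrak s\rtimes U$ with $\mathfrak s=\bigoplus_{m\neq0}t^mm^\perp$.

An *affine cocycle* is a graded, invariant 2-cocycle $\tau:D\times D\to K$ vanishing on $U\times D$. Through $\omega(X,Y,Z)=(\tau(X,Y)|Z)$, it is the same thing as a scalar 3-cocycle $\omega$ of degree zero on $\mathfrak s$.

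It defines an EALA $E(L,\omega)=L\oplus K\oplus D$ with Cartan subalgebra $\mathfrak h\oplus V\oplus U$. The form is the sum of the form on $L$ and the pairing of $K$ with $D$. The space $K$ is central in $L\oplus K$, and for $x\in L^\lambda$, $y\in L^\mu$, $X,Y\in D$,
$$\begin{aligned}[x,y]&=[x,y]_L+(t^{-\lambda-\mu}x|y)\,t^{\lambda+\mu}\lambda,& [t^au,x]&=u(\lambda)t^ax,\\ [t^au,t^b\varphi]&=t^{a+b}\big(u(b)\varphi+u(\varphi)a\big),& [X,Y]&=[X,Y]_D+\tau(X,Y).\end{aligned}\tag{1.1}$$
The central term is absent if $\lambda+\mu\notin\Gamma$.

Neher's theorem obtains every EALA in this way from a graded subalgebra of $D$. The EALAs of maximal type are exactly the $E(L,\omega)$, because $L\oplus K$ is the universal central extension of $L$.

### 1.2. Previous results

Lie tori are classified; see [N3, AF], and [ABP] for nullity 2. The affine cocycles were not. The standard example is the cocycle of Eswara Rao and Moody [EM],
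$$\omega_1(t^au,t^bv,t^cw)=u(b)\,v(c)\,w(a)\qquad(a+b+c=0).$$
Billig and Neeb [BN] computed the related continuous cohomology for all smooth vector fields. They noted that the divergence-free case and the Laurent polynomial case were open. Chen, Tan and Yu [CTY, Remark 5.8] conjectured that in nullity 2 every affine cocycle is a multiple of $\omega_1$.

The paper [CTY] asks whether EALAs of nullity at least 2 can be associated with vertex algebras as affine algebras are. Building on [CLT, CLiTW], it answers this for maximal type in nullity 2, with cocycle in $\mathbb C\omega_1$.

In higher nullity, Billig [B] and Billig and Lau [BL] used vertex algebras to construct irreducible modules for the cocycles $a\omega_1$. Chen, Liao, Tan and Wang [CLTW2] attached vertex algebras to Lie algebras with quasi-local generating functions, including higher quantum torus Lie algebras. An arbitrary affine cocycle is not assumed to have any such locality.

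### 1.3. New results

Suppose $\Gamma$ has rank $n$. For $H\in\bigwedge^3V$ define
$$\omega_H(t^au,t^bv,t^cw)=H(u,v,w)\qquad(a+b+c=0,\quad a,b,c\ne0).$$
Cocycles given by 3-forms were set aside in [BN] because they do not vanish on $U$. Restricting them to $\mathfrak s$ and extending by zero removes this obstacle.

For $n=2$, write $a\wedge b$ for the determinant on $\Gamma=\mathbb Z^2$, and put $h_a=t^a(a\wedge\cdot)$. Then $[h_a,h_b]=(a\wedge b)h_{a+b}$ and $\omega_1(h_a,h_b,h_c)=(a\wedge b)^3$. Define
$$\omega_0(h_a,h_b,h_c)=a\wedge b\qquad(a+b+c=0).$$
This is the Cartan 3-cocycle of the invariant form on $\mathfrak s$ with $(h_a,h_{-a})=1$.

**Theorem A.** *Let $\Gamma$ have rank $n\geq 2$. Every degree zero 3-cocycle on $\mathfrak s$ is cohomologous to a unique element of*
$$\mathcal H_\Gamma=\begin{cases}\mathbb C\omega_1\oplus\mathbb C\omega_0,&n=2,\\ \mathbb C\omega_1\oplus\{\omega_H:H\in\bigwedge^3V\},&n\ge3.\end{cases}$$
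*This space has dimension $2$ for $n=2$ and $1+\binom n3$ for $n\ge3$.*

No continuity or polynomiality of the cocycle is assumed.

By an *isotopy* $\psi:L\to\tilde L$ we mean an isometric isomorphism carrying $\operatorname{ad}\mathfrak h\oplus U\subset\operatorname{Der}L$ onto $\operatorname{ad}\tilde{\mathfrak h}\oplus\tilde U$. Its action on centroids induces an isomorphism $g_\psi:\Gamma\to\tilde\Gamma$.

**Theorem B.** *Every EALA of maximal type and nullity $n\ge2$ with fgc centreless core is isomorphic to some $E(L,\omega)$ with $\omega\in\mathcal H_\Gamma$. Two such algebras $E(L,\omega)$ and $E(\tilde L,\tilde\omega)$ are isomorphic if and only if $(g_\psi)_*\omega=\tilde\omega$ for some isotopy $\psi$.*

*In nullity 2, the complete list of EALAs of maximal type is:*

- *$E(\mathfrak{sl}_N(\mathbb C_q),0)$, with $q$ not a root of unity;*
- *$E(L,a\omega_1+b\omega_0)$, with $L$ fgc.*

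*The pair $(a,b)\in\mathbb C^2$ is an isomorphism invariant.*

Thus the conjecture of [CTY] fails even modulo coboundaries, and exactly one parameter was missing.

For the third theorem, fix a surjection $\pi:\Lambda\to\mathbb Z$ and $\delta\in\Lambda$ with $\pi(\delta)>0$. If $L$ is fgc, let $\delta$ be a primitive element of $\Gamma$. Otherwise require $\pi(\Gamma)=0$ and $\pi(\delta)=1$. Such choices always exist. An $E$-module is called:

- *restricted* if, for each vector $w$ and root $\rho$, we have $E_{\rho+k\delta}w=0$ for $k\gg0$;
- *of level $\ell$* if the central element $\delta\in V\subset K$ acts as $\ell$;
- *integrable* if the nonisotropic root vectors act locally nilpotently.

**Theorem C.** *Let $E$ be any EALA of maximal type and nullity $n\ge1$, and let $\ell\in\mathbb C$. There are a vertex algebra $\mathcal V_E(\ell)$, a group $G\subset\mathbb C^\times$ acting on it by automorphisms, a subalgebra $\mathfrak d\subset E$ of $\pi$-degree zero acting by derivations, and a finite-dimensional subspace $Z\subset\mathcal V_E(\ell)$, with the following properties.*

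1. *The category of restricted $E$-modules of level $\ell$ is isomorphic to the category of $G$-equivariant $\phi$-coordinated quasi $\mathcal V_E(\ell)$-modules with compatible $\mathfrak d$-action on which the zero modes of $Z$ vanish.*
2. *For $\ell\in\mathbb Z_{\ge0}$, the integrable modules correspond exactly to those that factor through an explicit quotient $\overline{\mathcal V}_E(\ell)$.*
3. *If $L$ is fgc, nonzero integrable restricted modules exist at every positive multiple of some level $\ell_0>0$.*

Here $Z=0$ unless $L$ is fgc and $[\omega]\notin\mathbb C[\omega_1]$. For these new algebras, $Z$ is spanned by $2n-2$ vectors whose zero modes are central, so the condition on $Z$ fixes a central character.

The fgc hypothesis in Theorem A is needed. If $\Gamma$ has rank 1 and $n\ge3$, then $\mathfrak s$ is abelian and its degree zero third cohomology is infinite-dimensional. Theorem C has no such hypothesis.

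## 2. Preliminaries on cochains

In Sections 2–4, $\Gamma$ has rank $n\ge2$, and $\omega$ is a degree zero 3-cocycle on $\mathfrak s$. We use
$$dc(X_0,\dots,X_k)=\sum_{i<j}(-1)^{i+j}c([X_i,X_j],X_0,\dots,\hat X_i,\dots,\hat X_j,\dots,X_k)$$
and $\mathcal L_X=di_X+i_Xd$. With $\iota_m(x\wedge y)=x(m)y-y(m)x$, the bracket is
$$[t^ax,t^by]=t^{a+b}\iota_{a+b}(x\wedge y).$$

For $\Theta\in\bigwedge^jV$, let $c_\Theta$ be the cochain with value $\Theta(x_1,\dots,x_j)$ on elements $t^{m_i}x_i$ of a prescribed total degree $-k$. Cartan's formula for the exterior derivative of $t^k\Theta$ gives
$$dc_\Theta=c_{k\wedge\Theta}.\tag{2.1}$$
In particular $\omega_H$ is a cocycle.

### Weights

Write $\Gamma=\Gamma'\oplus\mathbb Ze$. Put $V'=\Gamma'\otimes\mathbb C$ and $r=n-1$. Let $\partial\in U$ be the $e$-coordinate, and let $U'=e^\perp$, identified with the dual of $V'$.

The *weight* of $t^mx$ is $\partial(m)$. Let $M_p\subset\mathfrak s$ be the weight $p$ subspace. For $p\neq0$ it is spanned by
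$$X^p_{a,u}=t^{a+pe}\Big(u-\frac{u(a)}p\,\partial\Big),\qquad a\in\Gamma',\ u\in U'.$$
We call $a$ the *momentum* and $u$ the *component*. If $p,q,p+q\ne0$, then
$$[X^p_{a,u},X^q_{b,v}]=X^{p+q}_{a+b,\;u(\Delta)v/p+v(\Delta)u/q},\qquad\Delta=pb-qa.\tag{2.2}$$
For a triple of total degree zero, $\Delta$ is unchanged by cyclic permutations.

For opposite weights,
$$[X^p_{a,u},X^{-p}_{k-a,v}]=t^k\iota_k\xi,\qquad \xi=u\wedge v-\tfrac1p\,\partial\wedge\big(v(k)u+\iota_a(u\wedge v)\big).\tag{2.3}$$
For $k\ne0$ these $\xi$ span $\bigwedge^2U$. Hence $[M_p,M_{-p}]=M_0$.

Put $f_l=t^l\partial$ for $0\ne l\in\Gamma'$. These elements commute, and $[f_l,X^p_{a,u}]=pX^p_{a+l,u}$. Fix $p>0$ and $u,v\in U'$, and set
$$\varphi_l(a)=\omega(f_l,X^p_{a,u},X^{-p}_{-a-l,v}),\qquad \nabla_kF(a)=F(a+k)-F(a).$$
The cocycle identity gives
$$p(\nabla_k\varphi_l-\nabla_l\varphi_k)(a)=-\omega\big(f_k,f_l,[X^p_{a,u},X^{-p}_{-a-k-l,v}]\big).\tag{2.4}$$

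Suppose a 2-cochain $\beta$ vanishes on $M_0$, and put $B(a)=\beta(X^p_{a,u},X^{-p}_{-a,v})$. Adding $d\beta$ to $\omega$ changes $\varphi_l$ by $-p\nabla_lB$.

### Two lemmas

Let $\bar\omega$ denote the restriction of $\omega$ to triples whose three weights are nonzero.

**Lemma 2.1.** *If $\bar\omega=0$, then $\omega$ is a coboundary.*

*Proof.* For $x=\sum X\otimes Y\in M_p\otimes M_{-p}$, write $[x]=\sum[X,Y]$ and $\omega(Z,x)=\sum\omega(Z,X,Y)$. Let $y\in M_q\otimes M_{-q}$, where $p,q$ are distinct positive integers. Four terms of the cocycle identity vanish, leaving
$$\omega([x],y)+\omega([y],x)=0.$$
So for $Z\in M_0$ we can write $\omega(Z,y)=\beta_q(Z,[y])$. The bilinear forms $\beta_q$ on $M_0$ satisfy $\beta_q(Z,Z')=-\beta_p(Z',Z)$ for $p\neq q$. Using a third index, they all equal one alternating form $\beta$.

Extend $\beta$ by zero. Then $i_X(\omega-d\beta)=0$ for $X\in M_p$, $p\ne0$. The elements with this property form a subalgebra, and these $M_p$ generate $\mathfrak s$. ∎

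**Lemma 2.2.** *Let $\mu$ be a symmetric function of two positive integers satisfying*
$$\mu(p_1,p_3)+\mu(p_2,p_1+p_3)=\mu(p_2,p_3)+\mu(p_1,p_2+p_3).\tag{2.5}$$
*Then $\mu(p,q)=f(p)+f(q)-f(p+q)$ for some function $f$.*

*Proof.* Choose $f$ recursively so that this holds for $p=1$, and subtract. Then (2.5) with $p_1=1$ gives $\mu(p_2,p_3+1)=\mu(p_2,p_3)$. Hence $\mu=0$. ∎

## 3. Proof of Theorem A for $n=2$

Write $\omega(a,b,c)=\omega(h_a,h_b,h_c)$, with $h_0=0$.

**Collinear triples.** We first show that $\omega$ vanishes on them. Choose coordinates so that the line is the first axis. Then $f_k=h_{(k,0)}/k$ and $[h_{(i,1)},h_{(j,-1)}]=-(i+j)^2f_{i+j}$.

Coboundaries vanish on collinear triples. So in (2.4), applied to $h_{(i,1)}$ and $h_{(j,-1)}$, we may assume $\varphi_1=0$. Taking $k=1$ shows that $\varphi_l$ is affine. Call its slope $l\,g(l)$.

For nonzero $k,l,m$ with sum zero, (2.4) now reads
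$$g(l)-g(k)=\frac{m^3}{klm}\,\omega(f_k,f_l,f_m).$$
Sum cyclically and use $k^3+l^3+m^3=3klm$. This gives $\omega(f_k,f_l,f_m)=0$.

**The functional equation.** We can therefore write $\omega(a,b,c)=(a\wedge b)F(a,b,c)$, where $F$ is a symmetric function on noncollinear triples with sum zero. Abbreviate $F(a,b)=F(a,b,-a-b)$. For $a+b+c+m=0$, the cocycle identity is
$$\sum_{\text{cyc}(a,b,c)}(a\wedge b)(c\wedge m)\,\big[F(a,b)+F(c,m)\big]=0,\tag{3.1}$$
where terms with zero coefficient are omitted. If $a,b$ are nonzero and parallel, and $c$ is not parallel to them, it becomes
$$F(a,c)+F(b,a+c)=F(b,c)+F(a,b+c).\tag{3.2}$$

The coboundaries are the functions $F=f(a)+f(b)+f(c)$ with $f$ odd. Since $h_a\mapsto h_{-a}$ is an automorphism, we may treat odd and even $F$ separately.

**Odd $F$.** Adding a coboundary, arrange that $F((1,0),\cdot)=0$. By oddness, $F((-1,0),\cdot)=0$ as well. Hence $\mathcal L_{f_{\pm1}}\omega=0$.

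Fix nonzero $p,q,s$ with sum zero, and put $\Omega(i,j)=\omega((i,p),(j,q),(-i-j,s))$. If $x,y$ denote the shifts in $i,j$, then $\Omega$ is killed by
$$px+qy+s\qquad\text{and}\qquad px^{-1}+qy^{-1}+s.$$
Eliminating $y$ shows that the quotient of $\mathbb C[x^{\pm1},y^{\pm1}]$ by these elements is $\mathbb C[x]/(x-1)^2$. So $\Omega$ is a linear combination of the two solutions $1$ and $iq-jp$.

Since $\Omega(0,0)=0$ by collinear vanishing, $F((i,p),(j,q))=\mu(p,q)$ depends only on the weights. By (3.2), $\mu$ satisfies (2.5) on positive integers. By Lemma 2.2 and oddness, a further coboundary makes $\bar\omega=0$. Lemma 2.1 shows that $\omega$ is a coboundary.

**Even $F$.** Apply (3.1) to $(a,b,-a,-b)$. This gives $F(a,b)=F(a,-b)$. We also have $F(a,b)=F(b,a)=F(a,-a-b)$. These substitutions generate $GL_2(\mathbb Z)$, so $F(a,b)$ depends only on the lattice $\mathbb Za+\mathbb Zb$.

This lattice has a basis $(l,0),(i,p)$ with $l,p>0$. Applying (3.2) to $(1,0),(l,0),(i,p)$ shows that the value of $F$ is independent of $i$. For $i=1$ the lattice also has the basis $(0,lp),(1,p)$. The same argument with the axes interchanged shows that the value is $F((0,lp),(1,0))$.

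Thus $F=F_N$ depends only on the index $N=|a\wedge b|$. The cocycles $\omega_0$ and $\omega_1$ have $F_N=1$ and $F_N=N^2$. Subtract a combination of them so that $F_1=F_2=0$. Then (3.1) for $(1,0),(0,1),(1,-k),(-2,k-1)$ gives
$$(k+1)F_{k+1}=2kF_k-(k-1)F_{k-1}\qquad(k\ge2).$$
Hence $F=0$.

Finally, coboundaries are odd, while $\omega_0$ and $\omega_1$ are even and linearly independent. This proves Theorem A for $n=2$. ∎

## 4. Proof of Theorem A for $n\ge3$

Now $r\ge2$. We first make $\bar\omega$ polynomial in the momenta. Differentiating in the momenta then makes linear vector fields act, although they do not belong to $\mathfrak s$. As in Gelfand–Fuks theory [F], the homotopy formula reduces the problem to invariant theory.

### 4.1. Polynomiality

**Lemma 4.1.** *After adding a coboundary, $\bar\omega$ is polynomial in the momenta for each fixed triple of weights.*

*Proof.* Let $e_1,\dots,e_r$ be a basis of $\Gamma'$. By (2.3), the right side of (2.4) is polynomial in $a$. So the discrete 1-form $(\varphi_{e_i})_i$ has polynomial curl.

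The difference de Rham complex of $\mathbb Z^r$ is exact in positive degrees, both for polynomials and for arbitrary functions. Thus $(\varphi_{e_i})_i$ is a polynomial form plus a gradient. Remove the gradient by a coboundary, for every $p>0$. By (2.4), every $\nabla_{e_i}\varphi_l$ is then polynomial, so every $\varphi_l$ is polynomial.

Put $F(a,b)=\omega(X^p_{a,u},X^q_{b,v},X^s_{-a-b,w})$. Let $x_i,y_i$ shift $a,b$ by $e_i$. The identity $\mathcal L_{f_l}\omega=d\,i_{f_l}\omega$ for $l=\pm e_i$ shows that the operators
$$px_i+qy_i+s,\qquad px_i^{-1}+qy_i^{-1}+s$$
send $F$ to polynomials.

Since $s=-p-q$, a common zero of these two operators satisfies $x_i/y_i+y_i/x_i=2$. Hence $x_i=y_i=1$. By the Nullstellensatz, the operators for all $i$ generate an ideal containing a power of the augmentation ideal. So all sufficiently high differences of $F$ are polynomial, and $F$ is polynomial. ∎

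From now on we allow momenta in $V'$. Polynomial identities that hold on $\Gamma'$ remain true on $V'$.

For $j=2,3$, let $P^j$ be the space of alternating $j$-cochains, defined on elements of nonzero weights and total degree zero, that are polynomial for each fixed tuple of weights. Formula (2.2) defines $d:P^2\to P^3$.

**Lemma 4.2.** *The map $\lambda\mapsto c_\lambda$ is an isomorphism from $\bigwedge^2V$ onto $\ker(d:P^2\to P^3)$.*

*Proof.* For $m=a+pe$, put $B_m(u,v)=\beta(X^p_{a,u},X^{-p}_{-a,v})$. Then $B_{-m}(u,v)=-B_m(v,u)$. On a triple with degrees $m_1,m_2,m_3$, weights $p,q,s$ and components $u,v,w$,
$$d\beta=\sum_{\rm cyc}\frac{u(\Delta)}p\big(B_{m_2}(v,w)+B_{m_3}(w,v)\big).\tag{4.1}$$

Suppose $d\beta=0$. Take $v=w$ and $m_3=m_2+\kappa$, where $\kappa\in V'$ satisfies $v(\kappa)=0\ne u(\kappa)$. Then $B_{m_2}(v,v)+B_{m_2+\kappa}(v,v)=0$. Scaling $\kappa$ to zero shows that each $B_m$ is alternating. Hence $B_{-m}=B_m$.

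Next take $u=v$ with $u(\Delta)=1$, and $w(\Delta)=0$. The bivectors $u\wedge w$ of this form span $\bigwedge^2U'$, so (4.1) gives
$$pB_{m_1}+qB_{m_2}+sB_{m_3}=0.$$
Thus $m\mapsto\partial(m)B_m$ is additive on elements of nonzero weight. Being polynomial in $a$, it has the form $pB'+B''(a)$ with $B''$ linear.

Now (4.1) reduces to $\Delta\wedge B''(\Delta)=0$ for all $\Delta\in V'$. Exactness of the Koszul complex gives $B''(a)=\varphi\wedge a$ for a unique $\varphi\in V'$. This says $\beta=c_{B'+e\wedge\varphi}$. The converse is (2.1). ∎

### 4.2. Linear symmetries

Let
$$A=\{g\in SL(V):\partial\circ g=\partial\}=SL(V')\ltimes V'.$$
It acts by $t^mx\mapsto t^{gm}(x\circ g^{-1})$, preserving weights and brackets. So it acts on $P^2$ and $P^3$, commuting with $d$. It preserves the subspace
$$\mathcal N=\{\bar\omega_H:H\in\textstyle\bigwedge^3V\}+dP^2.$$

**Lemma 4.3.** *If $\bar\omega\in P^3$, then $\operatorname{Lie}(A)\,\bar\omega\subset\mathcal N$.*

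*Proof.* **Step 1: a polynomial section of the bracket.** As $r\ge2$, the vectors $\iota_a(u\wedge v)$ span $U'$. Subtracting the case $a=0$ from (2.3) therefore produces all bivectors in $\partial\wedge U'$. The case $a=0$ then produces $\bigwedge^2U'$.

Hence for $p>0$ there are tensors $\sigma_p(k,\xi)\in M_p\otimes M_{-p}$ with
$$[\sigma_p(k,\xi)]=t^k\iota_k\xi\qquad(k\in\Gamma',\ \xi\in\textstyle\bigwedge^2U).$$
They are combinations of finitely many $X^p_{a,u}\otimes X^{-p}_{k-a,v}$ with fixed $a,u,v$. The coefficients are polynomial in $k$ and linear in $\xi$.

**Step 2: a polynomial homotopy.** On pairs of total degree $-k$, define
$$\eta_p(X,Y)=\omega(t^k\iota_k\xi,X,Y)+\omega\big([X,Y],\sigma_p(k,\xi)\big).$$
The second term is a coboundary, so
$$d\eta_p=\mathcal L_{t^k\iota_k\xi}\,\omega.\tag{4.2}$$
Both terms vanish when $k=0$.

On $M_q\times M_{-q}$ with $q\ne0,\pm p$, the cocycle identity expresses $\eta_p$ through values of $\bar\omega$. There, $\eta_p$ is polynomial jointly in $k$ and the momenta.

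The same holds for $\eta_1$ when $q=\pm1$. Indeed, $(\eta_1-\eta_2)(t^mx,t^{m'}y)$ depends only on the bracket $t^{-k}\iota_{-k}(x\wedge y)$. It therefore equals the value of $\eta_1-\eta_2$ on $\sigma_3(-k,x\wedge y)$, which is polynomial.

**Step 3: differentiation.** The Lie algebra of $A$ is spanned by the maps $N:m\mapsto z(m)l$, with $0\neq l\in V'$ and $z\in l^\perp$. Choose $\xi$ with $\iota_l\xi=z$, and put $k=\varepsilon l$.

Then $\eta_1=\varepsilon\zeta_\varepsilon$, where $\zeta_\varepsilon$ is polynomial in $\varepsilon$. By (4.2),
$$d\zeta_\varepsilon=\mathcal L_{t^{\varepsilon l}z}\,\bar\omega.$$

To expand the right side, use
$$[t^{\varepsilon l}z,t^mx]=t^{m+\varepsilon l}\big(z(m)x-\varepsilon x(l)z\big).$$
Extend $\bar\omega$, for fixed weights, to a polynomial in unconstrained $m_i,x_i$ that is trilinear in the $x_i$. In the Taylor expansion of $\sum_i\bar\omega(\dots,[t^{\varepsilon l}z,t^{m_i}x_i],\dots)$, the undifferentiated term has coefficient
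$$\sum_i z(m_i)=-\varepsilon z(l)=0.$$
The next term is $\varepsilon$ times the derivative of $\bar\omega$ along $\dot m_i=z(m_i)l$, $\dot x_i=-x_i(l)z$. This is the flow of $N$. Since $A$ acts contragrediently on cochains, we obtain
$$d\zeta_\varepsilon=\varepsilon\,N\bar\omega+O(\varepsilon^2).$$

At $\varepsilon=0$, Lemma 4.2 gives $\zeta_0=c_\lambda$. Write $\zeta_\varepsilon=c_\lambda+\varepsilon\beta_\varepsilon$, where $c_\lambda$ is now taken in total degree $-\varepsilon l$. By (2.1),
$$N\bar\omega=\bar\omega_{l\wedge\lambda}+d\beta_0\in\mathcal N.\qquad∎$$

**Lemma 4.4.** *After subtracting a coboundary and some $\omega_H$, the cochain $\bar\omega$ is polynomial and $A$-invariant.*

*Proof.* For fixed weights, the polynomial cochains form a direct sum of finite-dimensional $SL(V')$-modules. So the projection onto invariants is defined on $P^2$ and $P^3$. So is the operator $C^\sharp$ that inverts the Casimir operator $C$ on nontrivial summands and kills invariants. Both commute with $d$ and preserve $\mathcal N$.

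The non-invariant part of $\bar\omega$ is $C^\sharp C\bar\omega$. It lies in $\mathcal N$ by Lemma 4.3. Subtract it, extending the relevant element of $P^2$ by zero on $M_0$. Now $\bar\omega$ is $SL(V')$-invariant.

For $l\in V'$, let $T_l$ be differentiation along $a\mapsto a+\varepsilon pl$. These commuting operators give the action of the normal subgroup $V'$. By Lemma 4.3,
$$T_l\bar\omega=\bar\omega_{H(l)}+d\beta_l.$$
Projecting onto invariants, we may take $H(l)$ and $\beta_l$ linear and $SL(V')$-equivariant in $l$. The module $\bigwedge^3V=\bigwedge^3V'\oplus\bigwedge^2V'$ contains no copy of $V'$. So $H(l)=0$.

The cochain $T_l\beta_{l'}-T_{l'}\beta_l$ is closed. By Lemma 4.2 and equivariance, it is a constant multiple of $c_{l\wedge l'}$. The cochains $c_{e\wedge l}$ are closed and satisfy
$$T_lc_{e\wedge l'}-T_{l'}c_{e\wedge l}=-2c_{l\wedge l'}.$$
Adding a multiple of them to $\beta_l$, we may assume $T_l\beta_{l'}=T_{l'}\beta_l$.

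On $B_{a+pe}$, the operator $T_l$ is $p$ times the derivative in direction $l$. The polynomial Poincaré lemma gives $\beta\in P^2$ with $\beta_l=T_l\beta$. We may take $\beta$ to be $SL(V')$-invariant. Then $\bar\omega-d\beta$ is $A$-invariant. ∎

### 4.3. Invariant cocycles

Invariance under $V'$ means that $\bar\omega$ depends on the momenta only through $\Delta$. By the first fundamental theorem for $SL_r$,
$$\bar\omega=c(p,q,s)\,\frac{u(\Delta)v(\Delta)w(\Delta)}{pqs}+\begin{cases}0,&r\ge4,\\ g(p,q,s)\det(u,v,w),&r=3,\\ \sum_{\rm cyc}g_1\,u(\Delta)\det(v,w),&r=2,\end{cases}$$
where the coefficients $g_1,g_2,g_3$ in the last line depend on $(p,q,s)$. The first summand is $c\,\bar\omega_1$, and $c$ is symmetric.

Call four weights with sum zero *generic* if no nonempty proper partial sum vanishes. For generic weights the cocycle identity involves only $\bar\omega$. By homogeneity in the momenta, it holds for each summand separately.

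**The coefficient $c$ is constant.** Take generic weights and elements $X_i=t^{m_i}x_i$, where the $m_i$ have sum zero and span a 3-dimensional space. Choose the $x_i$ nonzero on that space, with
$$x_1(m_3)=x_2(m_4)=x_3(m_2)=x_4(m_1)=0.$$
The value $\omega_1(X_i,X_j,\cdot)$ contains the factor $x_i(m_j)x_j(m_i)$. So only the terms with $\{i,j\}=\{1,2\}$ or $\{3,4\}$ survive in the cocycle identity. For $\omega_1$ they cancel. They are nonzero, because
$$\omega_1(X_1,X_2,[X_3,X_4])=x_1(m_2)x_2(m_1)x_4(m_3)x_3(m_1).$$

Hence $c(p,q,s)=c(p',s-p',-s)$ for all large $p'$. So $c$ depends only on $s$, and by symmetry it is constant. Subtract $c\,\omega_1$. If $r\ge4$, we now have $\bar\omega=0$.

**The case $r=3$.** The function $g$ is symmetric. Write $g(p,q)=g(p,q,-p-q)$ and $g_{ij}=g(p_i,p_j)$.

Choose $\kappa\in\Gamma'$ and a basis $u,v,w$ of $U'$ with $u(\kappa)=1$ and $v(\kappa)=w(\kappa)=0$. Take four elements with weights $p_i$, momenta $y_i\kappa$, and components $p_1u,p_2u,v,w$. Put $\Delta_{ij}=p_iy_j-p_jy_i$. By (2.2), the cocycle identity is
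$$(p_1+p_2)\Delta_{12}g_{34}+p_2(\Delta_{13}g_{24}+\Delta_{14}g_{23})-p_1(\Delta_{23}g_{14}+\Delta_{24}g_{13})=0.$$

Let $p,q$ have the same sign. First take weights $(p,q,-p,-q)$ and $y=(0,1,0,-1)$. The two brackets of weight zero vanish, and we obtain
$$(p+q)\,g(-p,-q)=q\,g(q,-p)+p\,g(p,-q)\qquad(p\ne q).\tag{4.3}$$
Next take generic weights $(p_1,p_2,-p,-q)$ and $y=(1,-1,0,0)$. This gives
$$(p+q)^2g(-p,-q)=\sum_{i=1,2}p_i\big(p\,g(p_i,-q)+q\,g(p_i,-p)\big).\tag{4.4}$$

Constant $g$ corresponds to $\omega_H$ with $H\in\bigwedge^3V'$. Subtract a constant so that $g(1,1)=-g(-1,-1)=x$. Then (4.3) gives
$$g(1,2)=-g(-1,-2)=x/3,\qquad g(-1,-3)=-x/6.$$
But (4.4) with $(p,q,p_1,p_2)=(1,3,2,2)$ gives $g(-1,-3)=-2x/3$. So $x=0$.

Now induct on the largest absolute value among the three weights. Use (4.3) when $p\ne q$. When $p=q$, use (4.4) with $p_1=\operatorname{sgn}p$. It follows that $g=0$.

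**The case $r=2$.** Define a symmetric function $\mu$ by
$$\omega(X^p_{a,pu},X^q_{b,qu},X^s_{-a-b,w})=\mu(p,q)\,u(\Delta)\det(u,w).$$
Then $\mu(p,q)=pq(g_1-g_2)$, and similarly after cyclic permutations. The three monomials in $\bar\omega$ have sum zero. So $\mu$ determines $\bar\omega$, and
$$s\,\mu(p,q)+p\,\mu(q,s)+q\,\mu(s,p)=0.\tag{4.5}$$

Take generic weights, momenta $0,0,\kappa,-\kappa$, and components $p_1u,p_2u,p_3u,w$, where $u(\kappa)=1$ and $0\neq w\in\kappa^\perp$. The cocycle identity becomes (2.5).

There are two known kinds of solution.

- For a suitably normalized volume form $H$, the cocycle $\omega_H$ has $\mu=1$.
- For an odd function $f$, the $A$-invariant 2-cochain $B_{a+pe}=(f(p)/p)\det$ has a coboundary with $\mu=f(p)+f(q)+f(s)$, by (4.1).

By Lemma 2.2, we may assume $\mu(p,q)=0$ for $p,q>0$.

Let $k>0$. Applying (2.5) to $(p',-k,p)$ with $p'$ large shows that $\nu(k)=\mu(p,-k)$ is independent of $p>k$. Applying (2.5) to $(p,-k',-k)$ with $p$ large, and using (4.5), gives
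$$\mu(-k,-k')=\nu(k)+\nu(k')-\nu(k+k')=\frac{k'\nu(k)+k\nu(k')}{k+k'}.$$
Therefore $k\nu(k)$ is additive, and $\nu$ is constant.

The known solution $1-\operatorname{sgn}p-\operatorname{sgn}q-\operatorname{sgn}s$ vanishes for $p,q>0$ and has $\nu=2$. Subtracting a multiple of it, we get $\nu=0$ and $\mu(-k,-k')=0$. Finally, (2.5) for $(p',-k,p)$ gives $\mu(p,-k)=0$ for $0<p<k$. So $\mu=0$.

In all cases we have reached $\bar\omega=0$. By Lemma 2.1, the original cocycle is cohomologous to some $a\omega_1+\omega_H$.

### 4.4. Independence

Suppose $a\omega_1+\omega_H=d\beta$. Let $u_i$ be the basis of $U$ dual to a basis $e_i$ of $\Gamma$. The elements $t^m\iota_m(u_1\wedge u_2)$, for $m\in\mathbb Ze_1+\mathbb Ze_2$, span a copy of the rank two algebra. On it $\omega_H$ vanishes, so $a=0$ by Section 3.

Put $B_m(x,y)=\beta(t^mx,t^{-m}y)$. Let $w\in U$ be rational, and let $b,c\in\Gamma\cap\ker w$ be independent. Evaluate $d\beta=\omega_H$ on $(t^{-b-c}u,t^bw,t^cw)$ with $u(b)\ne0$. This gives
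$$B_b(w,w)+B_c(w,w)=0.$$
Using three pairwise independent vectors in $\Gamma\cap\ker w$, we get $B_b(w,w)=0$.

So every $B_m$ is alternating. Hence $\beta$ is invariant under the automorphism $t^mx\mapsto-t^{-m}x$. This automorphism changes the sign of $\omega_H$, so $\omega_H=0$. Evaluating on $(t^{e_i}u_j,t^{e_j}u_i,t^{-e_i-e_j}u_k)$, for distinct $i,j,k$, gives $H=0$.

This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

An isometry between our algebras is a Lie isomorphism exactly when it preserves the 3-form $([X,Y]|Z)$.

For a degree zero 2-cochain $\beta$, consider the map that fixes $L\oplus K$ and sends $X\in D$ to $X+\beta(X,\cdot)$. It is an isometry, and hence, by comparing 3-forms, an isomorphism $E(L,\omega+d\beta)\to E(L,\omega)$. So Theorem A gives the first assertion.

Let $\psi:L\to\tilde L$ be an isotopy, and put $g=g_\psi$. Conjugation by $\psi$ sends $t^m$ to $\chi(m)t^{gm}$, for a character $\chi$ of $\Gamma$. Define an isomorphism $g_*:D\to\tilde D$ by
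$$g_*(t^mu)=\chi(m)\,t^{gm}(u\circ g^{-1}).$$
The character cancels in degree zero cochains. There is a linear map $y:\tilde U\to\tilde{\mathfrak h}$ such that, whenever $g_*X=t^mu$,
$$\psi X\psi^{-1}=t^mu+\operatorname{ad}\big(t^my(u)\big).$$

Define $q:\tilde U\to\tilde V$ by $v(q(u))=(y(u)|y(v))$. As in [CTY, Proposition 4.3], put
$$S(t^mu)=t^mu+t^my(u)-\tfrac12t^mq(u)\in E(\tilde L,\tilde\omega).$$
The image of $S$ is isotropic. By (1.1), for $X=t^au$ and $Y=t^bv$,
$$[SX,SY]-S[X,Y]_{\tilde D}-\tilde\tau(X,Y)=\tfrac12\,(y(u)|y(v))\,t^{a+b}(a+b)=0.$$
Consequently $([SX,SY]|SZ)=\tilde\omega(X,Y,Z)$.

**Sufficiency.** Suppose $g_*\omega=\tilde\omega$. Define a map as follows:

- on $D$, use $Sg_*$;
- on $K$, use the inverse transpose of $g_*$;
- send $x\in L$ to the unique lift of $\psi x$ to $\tilde L\oplus\tilde K$ that is orthogonal to $S(\tilde D)$.

This is an isometry that preserves the 3-form and the Cartan subalgebra.

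**Necessity.** Let $\Psi:E(L,\omega)\to E(\tilde L,\tilde\omega)$ be an isomorphism. By our normalization it is an isometry. It preserves the core and its centre, so it induces an isotopy $\psi$.

The elements $\Psi X$ and $Sg_*X$ induce the same derivation of $\tilde L$. So their difference lies in $\tilde K$. Both maps have isotropic image, so
$$\beta(X,Y)=(\Psi X-Sg_*X\,|\,g_*Y)$$
is alternating of degree zero. Comparing 3-forms gives $\omega=g^*\tilde\omega+d\beta$. The space $\mathcal H_\Gamma$ is natural in $\Gamma$, so Theorem A gives $g_*\omega=\tilde\omega$.

**Nullity 2.** For $g\in GL_2(\mathbb Z)$ we have $g_*h_m=\chi(m)\det(g)h_{gm}$. Thus $g_*$ fixes $\omega_0$ and $\omega_1$. A non-fgc Lie torus of nullity 2 is $\mathfrak{sl}_N(\mathbb C_q)$ with $q$ not a root of unity. It has $\Gamma=0$, so $\mathfrak s=0$. ∎

## 6. Proof of Theorem C

### 6.1. Fields

Let $G\subset\mathbb C^\times$ act on a vertex algebra $\mathcal V$ by automorphisms. We recall H. Li's notion of a *$G$-equivariant $\phi$-coordinated quasi module*; see [CTY, Definition 2.1]. It is a space $W$ with a linear map $Y_W:\mathcal V\to\operatorname{Hom}(W,W((z)))$ satisfying the following conditions.

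- $Y_W(\mathbf 1,z)=1$ and $Y_W(gv,z)=Y_W(v,gz)$.
- For all $u,v$ there is a nonzero polynomial $f$, with roots in $G$, such that $f(z_1/z)Y_W(u,z_1)Y_W(v,z)$ lies in $\operatorname{Hom}(W,W((z_1,z)))$ and
$$f(e^{z_0})\,Y_W(Y(u,z_0)v,z)=\big(f(z_1/z)Y_W(u,z_1)Y_W(v,z)\big)\big|_{z_1=ze^{z_0}}.\tag{6.1}$$

The *zero mode* of $v$ is the constant term of $Y_W(v,z)$.

Let $\mathcal A$ be the ring of functions on $\mathbb Z$ with basis $j\mapsto j^kg^j$, for $k\ge0$ and $g\in G$. Let $\mathfrak m_j$ be the ideal of functions vanishing at $j$.

A *field* in a graded Lie algebra $\mathfrak g=\bigoplus\mathfrak g_j$ is a sequence $x=(x_j)$ with $x_j\in\mathfrak g_j$. Call an $\mathcal A$-module $\mathcal C$ of fields *closed* if their terms span $\mathfrak g$ and, for $x,y\in\mathcal C$, there is a finite expansion
$$[x_i,y_j]=\sum_{g,k}g^i\,\frac{i^k}{k!}\,(x_{g,k}y)_{i+j},\qquad x_{g,k}y\in\mathcal C.\tag{6.2}$$

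The next lemma is a form of the construction in [CLTW1, CLTW2].

**Lemma 6.1.** *If $\mathcal C$ is closed, evaluation makes $\tilde{\mathfrak g}=\bigoplus_j\mathcal C/\mathfrak m_j\mathcal C$ a central extension of $\mathfrak g$. There is a vertex algebra $\mathcal V_{\mathcal C}$, generated by $\mathcal C$, whose $G$-equivariant $\phi$-coordinated quasi modules are exactly the restricted $\tilde{\mathfrak g}$-modules. The correspondence is*
$$Y_W(x,z)=\sum_j x[j]z^{-j},$$
*where $x[j]$ is the class of $x$ modulo $\mathfrak m_j\mathcal C$. Here "restricted" means that these series lie in $\operatorname{Hom}(W,W((z)))$.*

*Proof.* The coefficients in (6.2) are unique. Define
$$(\partial x)_j=-jx_j,\qquad (gx)_j=g^{-j}x_j,\qquad [x_\lambda y]=\sum_k\frac{\lambda^k}{k!}\,x_{1,k}y.$$
Thus the $\lambda$-bracket is the purely polynomial part of (6.2), with $\lambda=i$ and $i+j$ fixed.

Sesquilinearity is immediate. Skew-symmetry and the Jacobi identity follow by taking purely polynomial parts of the corresponding identities in $\mathfrak g$. So $\mathcal C$ is a Lie conformal algebra. The group $G$ acts by automorphisms, and $(gx)_{1,k}y=x_{g,k}y$.

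Let $\mathcal V_{\mathcal C}$ be the universal enveloping vertex algebra of $\mathcal C$. By [CLTW1, Theorem 5.12], its equivariant modules are the restricted modules of the covariant Lie algebra. That algebra is spanned by symbols $x[j]$, subject to
$$(\partial x)[j]=-jx[j],\qquad (gx)[j]=g^{-j}x[j],$$
and has bracket (6.2). It is $\tilde{\mathfrak g}$.

Finally, suppose $x_i=0$. Then the field $\sum_{g,k} g^i\frac{i^k}{k!}x_{g,k}y$ is zero for every $y$. So $x[i]$ is central. ∎

Grade $E$ by $\pi$. We will write $E=\mathfrak g+\mathfrak d$, where $\mathfrak g$ is an ideal with a closed module of fields.

### 6.2. The fgc case

By Theorem B we may assume $\omega\in\mathcal H_\Gamma$; for $n=1$ we have $\omega=0$. Let $G$ be the group of $\pi(\delta)$-th roots of unity. Consider these sequences, indexed by $k\in\mathbb Z$:

1. $f(k)\,t^{k\delta}x$, with $x\in L$ homogeneous and $f\in\mathbb C[k]$;
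2. $t^{\gamma+k\delta}\varphi(k)$, with $\gamma\in\Gamma$ and $\varphi\in V[k]$;
3. $t^{\gamma+k\delta}u(k)$, with $\gamma\in\Gamma$, $u\in U[k]$ and $u(k)(\gamma+k\delta)=0$.

Regard each as a field by placing its terms in their $\pi$-degrees and putting zero elsewhere. Indicator functions of residue classes modulo $\pi(\delta)$ belong to $\mathcal A$. So closure amounts to polynomial dependence of the brackets on the indices.

**Suppose $\omega=a\omega_1$.** Take
$$\mathfrak g=L\oplus K\oplus\mathfrak s\oplus\delta^\perp,\qquad\mathfrak d=\mathbb C\pi,$$
and let $\mathcal C$ be the span of the fields above. The $K$-valued cocycle corresponding to $\omega_1$ is
$$(t^mu,t^{m'}v)\mapsto-u(m')v(m)\,t^{m+m'}m,$$
for all $m,m'\in\Gamma$. Together with (1.1), this shows that $\mathcal C$ is closed.

We check that $\tilde{\mathfrak g}\to\mathfrak g$ is bijective, one coset of $\mathbb Z\delta$ at a time.

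- For type 1 this is clear.
- The fields of type 2 form a quotient of $V[k]/\mathbb C[k](\gamma+k\delta)$. The fibre of this module at $k$ is already $V/\mathbb C(\gamma+k\delta)$.
- If $\gamma\notin\mathbb Z\delta$, the fields of type 3 form the kernel of a split surjection $U[k]\to\mathbb C[k]$. So they have the required fibres. For $\gamma=0$ they form $\delta^\perp[k]$.

Thus $\tilde{\mathfrak g}=\mathfrak g$, and we put $Z=0$.

**Suppose $\omega\notin\mathbb C\omega_1$.** Take
$$\mathfrak g=L\oplus K\oplus\mathfrak s,\qquad\mathfrak d=U.$$
Make two changes to $\mathcal C$. In type 3 on the coset $\mathbb Z\delta$, require the term of degree zero to vanish. Also adjoin the fields supported in degree zero with value in $V\subset K$.

For $m+m'\neq0$, the $K$-valued cocycles corresponding to $\omega_H$ and $\omega_0$ are
$$(t^mu,t^{m'}v)\mapsto t^{m+m'}H(u,v,\cdot),\qquad (h_m,h_{m'})\mapsto t^{m+m'}m.$$
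For $m+m'=0$ they vanish. When $n=2$, every allowed field of type 3 has the form $f(k)h_{\gamma+k\delta}$. So these cocycles are given by polynomial formulas, corrected by the adjoined fields. Hence $\mathcal C$ is closed.

The computation of fibres changes only on the coset $\mathbb Z\delta$, at $k=0$. There the kernel of $\tilde{\mathfrak g}\to\mathfrak g$ is spanned by the zero modes of the fields
$$(k\,t^{k\delta}u)_{k\in\mathbb Z}\quad(u\in\delta^\perp),\qquad (t^{k\delta}\varphi)_{k\ne0}\quad(\varphi\in V/\mathbb C\delta),$$
the latter being extended by zero at $k=0$. Let $Z$ be their span.

### 6.3. The non-fgc case

Here $L=\mathfrak{sl}_N(Q)$ and $\omega$ is arbitrary. Take
$$\mathfrak g=L\oplus K,\qquad \mathfrak d=K\oplus D.$$
The subalgebra $\mathfrak d$ has degree zero because $\pi(\Gamma)=0$.

Let $t_0\in Q$ be a monomial of degree $\delta$. For $\lambda\in\ker\pi$, write $t_0t^\lambda=\chi(\lambda)t^\lambda t_0$, and put $G=\chi(\ker\pi)$. No positive power of $t_0$ is central. So the finitely generated group $G$ has an element of infinite order.

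Extend $\chi$ to a linear surjection $\bar\chi:V\to G\otimes_{\mathbb Z}\mathbb C$ with $\bar\chi(\delta)=0$. It kills $\Gamma$. Let $I\subset\mathcal A$ be the ideal generated by the functions $g^j-1$. Then
$$I/\mathfrak m_0I\cong G\otimes\mathbb C,\qquad g^j-1\mapsto g\otimes1.$$

Let $\mathcal C$ be spanned by the following fields, where $\lambda\in\ker\pi$ and $X\in M_N(\mathcal A)$.

- For $\lambda\notin\Gamma$, take the field $X(j)t^\lambda t_0^j$.
- For $\lambda\in\Gamma$, take that field plus a term $t^\lambda\varphi\in K$ at $j=0$, subject to
$$\operatorname{tr}X\in I,\qquad \operatorname{tr}X\equiv-\bar\chi(\varphi)\pmod{\mathfrak m_0I}.\tag{6.3}$$

These fields take values in $\mathfrak g$. Condition (6.3) extends the choice of the field $H_N$ in [CTY, Section 7].

**Closure.** Consider the bracket of $X(i)t^\lambda t_0^i$ with $Y(j-i)t^\mu t_0^{j-i}$. It is an exponential polynomial in $i$ and $j$, apart from a central term at $j=0$. So we need only check (6.3) when $\lambda+\mu\in\Gamma$.

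In that case $\chi(\lambda)\chi(\mu)=1$. The coefficient of $t^\lambda t^\mu t_0^j$ has trace
$$\operatorname{tr}\big(X(i)Y(j-i)\big)\,\chi(\mu)^i\,\big(1-\chi(\lambda)^j\big).$$
The central term is
$$\operatorname{tr}\big(X(i)Y(-i)\big)\,\chi(\mu)^i\;t^\lambda t^\mu(\lambda+i\delta).$$
These satisfy (6.3) for each $i$. Hence so does each coefficient of their expansion in $i$. Thus $\mathcal C$ is closed.

The space $\mathcal C$ is also stable under $\operatorname{ad}\mathfrak d$. Indeed, by (1.1), the element $t^\gamma u$ multiplies both sides of the congruence in (6.3) by $u(\lambda)$.

**Fibres.** The parts with $\lambda\notin\Gamma$, and the traceless parts, are free over $\mathcal A$ with the correct fibres. For $\lambda\in\Gamma$, the remaining part is an extension of $I$ by the space $\ker\bar\chi/\mathbb C\lambda$ of fields supported at $0$.

- At $j\ne0$ its fibre is one-dimensional, since $I+\mathfrak m_j=\mathcal A$. It maps onto the scalar matrices of degree $\lambda+j\delta$.
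- At $j=0$ its fibre surjects onto $V/\mathbb C\lambda$. Its dimension is at most $\dim(\ker\bar\chi/\mathbb C\lambda)+\dim(G\otimes\mathbb C)=\dim V/\mathbb C\lambda$.

Therefore $\tilde{\mathfrak g}=\mathfrak g$, and we put $Z=0$.

### 6.4. Restricted modules

In every case $\mathcal C$ contains the field equal to $\delta\in K$ in degree zero and to $0$ elsewhere. Define
$$\mathcal V_E(\ell)=\mathcal V_{\mathcal C}/(\delta-\ell\mathbf 1).$$
The operators $\operatorname{ad}X$, for $X\in\mathfrak d$, preserve $\mathcal C$ and are $\mathcal A$-linear. They are therefore derivations of the conformal algebra, and they extend to $\mathcal V_E(\ell)$.

A *compatible $\mathfrak d$-action* on $W$ is a representation of $\mathfrak d$ such that
$$[X,Y_W(v,z)]=Y_W(Xv,z).$$
In §6.3, where $\mathfrak g\cap\mathfrak d=K$, we also require the two actions of $K$ to agree. By (6.1), the displayed identity holds for all $v$ as soon as it holds for $v\in\mathcal C$.

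The fields belonging to one coset of $\mathbb Z\delta$ in the root lattice form a finitely generated $\mathcal A$-module. So the two meanings of "restricted" agree. Lemma 6.1 and the descriptions of $\ker(\tilde{\mathfrak g}\to\mathfrak g)$ now prove part 1 of Theorem C.

### 6.5. Integrable modules

Let $\alpha$ be a nonisotropic root. Choose $x\in E_\alpha$ and $y\in E_{-\alpha}$ belonging to an $\mathfrak{sl}_2$-triple. In the fgc case, put $x_k=t^{k\delta}x$ and $y_k=t^{k\delta}y$. In the other case, put $x_k=xt_0^k$ and $y_k=t_0^ky$.

By (1.1), these elements generate an affine algebra $\widehat{\mathfrak{sl}}_2$. It acts at level $\ell_\alpha=2\ell/(\alpha|\alpha)$. The sequence $(x_k)$ defines a field $x_\alpha\in\mathcal C$.

We use the standard criterion [DLM, Theorem 3.7], [LL, §6.6]. A nonzero restricted $\widehat{\mathfrak{sl}}_2$-module of level $c$ is integrable if and only if $c\in\mathbb Z_{\ge0}$ and $e(z)^{c+1}=f(z)^{c+1}=0$.

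The numbers $2/(\alpha|\alpha)$ are positive integers, and equal $1$ for long roots. So a nonzero restricted module of $E$, or of $E_c$, is integrable if and only if
$$\ell\in\mathbb Z_{\ge0}\quad\text{and}\quad x_\alpha(z)^{\ell_\alpha+1}=0\ \text{ for all nonisotropic }\alpha,\tag{6.4}$$
where $x_\alpha(z)$ is the generating series of the field $x_\alpha$.

The terms of $x_\alpha$ commute. By (6.1) and induction,
$$Y_W\big((x_\alpha)_{-1}^{\,j}\mathbf 1,z\big)=x_\alpha(z)^j.$$
Let $\overline{\mathcal V}_E(\ell)$ be the quotient of $\mathcal V_E(\ell)$ by the smallest ideal that is stable under $G$ and $\mathfrak d$ and contains all the vectors $(x_\alpha)_{-1}^{\,\ell_\alpha+1}\mathbf 1$.

The kernel of $Y_W$ is an ideal stable under $G$ and $\mathfrak d$. So (6.4) holds exactly when $Y_W$ factors through $\overline{\mathcal V}_E(\ell)$. This proves part 2.

### 6.6. Existence

Let $L$ be fgc. Since $L$ is a multiloop algebra,
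$$\mathfrak k=L\Big/\sum_{\gamma\in\Gamma}(t^\gamma-1)L$$
is a finite-dimensional simple Lie algebra. It carries the nonzero invariant form $(\bar x|\bar y)=\sum_\gamma(t^\gamma x|y)$.

Let $\hat{\mathfrak k}=\mathfrak k[s^{\pm1}]\oplus\mathbb Cc$ be the corresponding affine algebra. By (1.1) there is a homomorphism $E_c\to\hat{\mathfrak k}$ given by
$$x\mapsto\bar x\,s^{\pi(\lambda)}\quad(x\in L^\lambda),\qquad t^m\varphi\mapsto\begin{cases}\pi(\varphi)c,&\pi(m)=0,\\0,&\pi(m)\ne0.\end{cases}$$

Pull back the nontrivial integrable vacuum modules of $\hat{\mathfrak k}$. A nonisotropic root vector maps to $\bar xs^j$ with $\bar x$ nilpotent. Choose a Borel subalgebra of $\mathfrak k$ whose nilradical contains $\bar x$. Powers of $\bar xs^j$ raise the height of finite weights at least linearly, and change the degree linearly. The weights lie in a paraboloid [K, Proposition 11.4], so $\bar xs^j$ acts locally nilpotently.

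We thus obtain integrable $E_c$-modules at all positive multiples $\ell$ of some $\ell_0\ne0$. By (6.4), $\ell_0$ is a positive integer. Each of these modules contains a nonzero vector killed by $(E_c)_{>0}$.

It remains to pass from $E_c$ to $E$. Put $\mathfrak p=E_c+D_{>0}$. Let $M$ be the $\mathfrak p$-module induced from the character of $E_{>0}\oplus\mathbb C\delta$ that kills $E_{>0}$ and sends $\delta$ to $\ell$. It is restricted. As an $E_c$-module it is induced from $(E_c)_{>0}\oplus\mathbb C\delta$.

By (6.4), $M$ has a smallest $E_c$-submodule $M'$ with integrable quotient. The modules just constructed show that $M'\ne M$.

For $X\in D_{>0}$, the map $M'\to M/M'$ given by $v\mapsto Xv$ is $E_c$-linear. Let $M''$ be its kernel. Then $M/M''$ is an extension of integrable modules, so it is integrable. Hence $M''=M'$, and $M'$ is a $\mathfrak p$-submodule.

The $E$-module induced from $M/M'$ is nonzero and has level $\ell$. It is restricted because it is generated by a vector killed by $E_{>0}$. It is integrable because the nonisotropic root vectors are locally ad-nilpotent on $E$. This proves part 3. ∎
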